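\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Proc}{\mathit{Proc}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\init}{\mathit{init}}
\newcommand{\src}{\mathit{src}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fzg}{\mathrm{FZG}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\wx}{\widetilde{x}}
\newcommand{\wy}{\widetilde{y}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\lact}[1]{\xrightarrow{#1}}

\title{Folding local time: partial-order reduction\\
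  for arbitrary networks of timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In the local-time semantics of a network of timed automata,
  independent actions commute, but the zone graph is infinite.
  Govind \emph{et al.}\ obtained in 2019 a finite, sound and complete
  graph on the condition that all successors of every uncovered node
  are explored. Later work allows partial-order reduction and B\"uchi
  conditions for networks of bounded spread, and shows that finite
  simulation-based abstractions cannot handle all networks.

  We remove the bounded-spread assumption. We divide time into epochs
  of length $P$, and record only whether two processes are zero, one or
  more epochs apart. The resulting folded zone graph is finite and
  keeps every run. It also has infeasible paths, but we prove that for
  every network an explicit $P$ makes it exact for reachability and for
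  B\"uchi emptiness, and that it stays exact under partial-order
  reduction. This $P$ is doubly exponential, which we show to be
  unavoidable if $P$ depends only on the size of the network. For
  reachability we give an exponential-time algorithm that tries small
  periods first. On a family of networks of unbounded spread it builds
  graphs of linear size, while all local sync graphs are exponential.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} are finite automata whose transitions test
and reset real-valued clocks. Real-time systems are usually described
as networks of such automata. We consider two questions about a
network: can it reach a given state, and can it perform accepting
actions infinitely often? Both are usually answered by exploring a
graph of zones. When there are many processes, much of this graph
consists of different interleavings of independent actions. For untimed
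systems the remedy is partial-order reduction, which explores only some
of the actions at each node. It does not apply directly to timed
networks, because shared time prevents independent actions from
commuting.

The local-time semantics of Bengtsson et al.~\cite{BJLY98} restores
commutation. Each process has its own time, and processes need to agree
on it only when they synchronize. The difficulty is then to make the
graph finite. Govind, Herbreteau, Srivathsan and
Walukiewicz~\cite{GHSW19} found a flaw in the widening proposed for
this purpose by Minea~\cite{Minea99}, and introduced \emph{local sync
graphs}. In these graphs a node is covered by another one after
comparing only the valuations in which all local times are equal. Their
main theorem says that local sync graphs, which are finite, are sound
and complete for reachability. It requires every uncovered node to have
\emph{all} its successors.

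\begin{figure}[t]
  \centering
  \begin{tikzpicture}[state/.style={draw,thick,circle,minimum size=5mm},
    >=stealth,font=\small]
    \node[state] (p0) at (0,0) {};
    \node[state] (p1) at (3,0) {};
    \node[state] (p2) at (5.5,0) {};
    \node[state] (q0) at (8.5,0) {};
    \node[state] (q1) at (11,0) {};
    \draw[->,thick] (-0.8,0) -- (p0);
    \draw[->,thick] (7.7,0) -- (q0);
    \path[->,thick]
      (p0) edge[loop above] node {$a,\ x=\lambda,\ \{x\}$} (p0)
      (p0) edge node[below] {$a',\ x=r,\ \{x\}$} (p1)
      (p1) edge node[below] {$c,\ x=0$} (p2)
      (q0) edge[loop above] node {$b,\ y=\lambda,\ \{y\}$} (q0)
      (q0) edge node[below] {$c,\ y=r'$} (q1);
    \node at (2.7,-1.1) {$A_1$};
    \node at (9.7,-1.1) {$A_2$};
  \end{tikzpicture}
  \caption{The network $\Ll(\lambda,r,r')$, for $0\le r,r'<\lambda$.
    Braces denote resets. The shared action $c$ is possible iff $r=r'$.}
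  \label{fig:example}
\end{figure}

To see why this requirement is there, consider
Figure~\ref{fig:example} with $\lambda=2$ and $r=0$. Every run to $c$
can be reordered so that $A_1$ does $a^ha'$ before $A_2$ moves, and a
reduction may explore only this order. After $a^h$, process $A_1$ is
$2h$ time units ahead. The synchronized valuations after $a^2$ and
after $a^3$ are equivalent, since $y$ exceeds all constants in both
cases. So the node after $a^3$ gets covered. If $A_2$ were a chain that
does $b$ three times and then $c$ with guard $y=0$, the only way to
reach $c$ would be lost. Forgetting the size of a large lead is wrong
too. For $r'=1$, the action $c$ is impossible only because the lead is
even.

The same authors~\cite{GHSW22} later combined subsumption with
partial-order reduction for networks of \emph{bounded spread}. These
come with a bound $D$ such that every feasible sequence of actions can
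be timed with local times never more than $D$ apart. They also proved
that no finite abstraction based on a simulation does the job for all
networks. Herbreteau, Srivathsan and Walukiewicz~\cite{HSW22} treated
B\"uchi conditions, again obtaining a finite graph for bounded spread.
To our knowledge these are the strongest results to date. The
assumption excludes the network of Figure~\ref{fig:example}, in which
two processes merely run periodic loops side by side.

We remove this assumption by giving up simulations. Our graph has paths
that correspond to no run. What we prove is that they lead nowhere new.
If some processes are far ahead of the others, then they have spent a
long time running on their own. This part of their past can be
lengthened or shortened by a suitable period $P$. So it is enough to
know a large lead modulo $P$.

\paragraph*{Summary of results in the paper:}
\begin{itemize}
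\item We define the \emph{folded zone graph} $\fzg_P(\Nn)$ of a network
  $\Nn$ (Definition~\ref{def:fzg}). It is finite, it keeps all runs,
  and each edge is computed with ordinary zone operations, in time
  polynomial in the size of $\Nn$ and in $\log P$.

\item We show that for every network there is an explicit $P$ for which
  this graph is sound and complete, both for reachability and for
  B\"uchi emptiness, even if only a source set of actions is explored
  at each node (Theorem~\ref{thm:main}). So the requirement
  of~\cite{GHSW19} to explore all successors is lifted, without the
  spread assumption of~\cite{GHSW22,HSW22} and without changing the
  network.

\item The explicit $P$ is doubly exponential. Completeness, however,
  holds for every $P$ at least as large as the constants in the guards.
  This gives a reachability algorithm that starts with a small period
  and takes exponential time in the worst case
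  (Theorem~\ref{thm:algo}).

\item We give networks of unbounded spread on which this algorithm
  builds linearly many nodes, whereas local sync graphs have
  exponentially many (Proposition~\ref{prop:family}). We also show that
  no finite convex abstraction is sound, and that a sound monotone
  abstraction chosen from the size of the network alone needs doubly
  exponentially many values (Proposition~\ref{prop:lower}).
\end{itemize}

\paragraph*{Related work:}
The semantics and its commutation properties are
from~\cite{BJLY98,GHSW19}, and our definition of reduced graphs is
modelled on those of~\cite{GHSW19,GHSW22}. See~\cite{survey} for a
survey of the problem. A network can be given bounded spread by adding
synchronizations~\cite{GHSW22}, but this destroys independence;
Section~\ref{sec:examples} shows that the loss can be exponential.
Networks like that of Figure~\ref{fig:example} appear
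in~\cite{LNZ05,GHSW22}. The action sequences of $\Ll(1,0,0)$ that end
with $c$ form a non-regular language, so a finite graph that keeps all
runs must have infeasible paths. Minea's widening~\cite{Minea99} also
adds paths, but it forgets large leads altogether.

Several of our tools are known. Durations of runs of a timed automaton
are ultimately periodic~\cite{CJ99,Dima02,QSW17,Ros19}. Our types are a
variant of the regions of~\cite{AD94,HSW22}, presented with the time
automorphisms of~\cite{BL12}. Counting ``zero, one, many'' is standard
in parameterized verification~\cite{PXZ02}, and proving liveness by
bounding the number of accepting steps is the idea of~\cite{CS12}. The
conditions we put on reductions are those of source
sets~\cite{AAJS14} and of stubborn and ample
sets~\cite{Valmari90,Peled93}. What is new is the folded graph and the
proof that it is exact.

\section{Networks of timed automata}
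\label{sec:prelim}

We use the model of~\cite{GHSW19}. We recall its local-time semantics,
and then introduce a finite equivalence on configurations.

\begin{definition}[Network of timed automata]
  A network $\Nn$ has a set of processes $\Proc=\{1,\dots,k\}$. Process
  $p$ is a timed automaton $A_p$ with states $Q_p$, an initial state,
  actions $\Sigma_p$ and clocks $X_p$. The sets $X_p$ are pairwise
  disjoint. A transition of $A_p$ carries an action, a set of clocks of
  $X_p$ to reset, and a guard. A guard is a conjunction of comparisons
  $x\bowtie c$ with $x\in X_p$, $c\in\mathbb{N}$ and
  ${\bowtie}\in\{<,\le,=,\ge,>\}$.
\end{definition}

We put $Q=\prod_pQ_p$, $\Sigma=\bigcup_p\Sigma_p$ and
$X=\bigcup_pX_p$. Constants are written in binary, and $M$ is the
maximum of $1$ and the constants in the guards. The domain of an action
is $\dom(a)=\{p\mid a\in\Sigma_p\}$. Actions with disjoint domains are
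\emph{independent}. We write $u\sim u'$ if the word $u'$ is obtained
from $u$ by swapping adjacent independent actions.

\subsection{Local-time semantics}

The \emph{variables of process $p$} are a reference clock $t_p$, which
holds its local time, and an offset $\wx$ for each $x\in X_p$, which
holds the time of the last reset of $x$. There are $\ell=|X|+k$
variables in all. A \emph{valuation} $v$ maps variables to reals, with
$v(\wx)\le v(t_p)$ for $x\in X_p$. It is convenient to allow negative
reals. The value of the clock $x\in X_p$ is $v(t_p)-v(\wx)$. A
\emph{configuration} is a pair $\gamma=(q,v)$ with $q\in Q$. In the
initial configuration $\gamma^\init=(q^\init,\mathbf{0})$ all variables
are $0$.

There are two kinds of steps. A \emph{delay} of process $p$ increases
$t_p$; it \emph{involves} only $p$. An \emph{action step} on $a$
involves the processes of $\dom(a)$. Their reference clocks must have a
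common value $\theta$, called the \emph{date} of the step. Each of them
fires an $a$-transition whose guard holds, and the offsets of the reset
clocks become $\theta$.

A \emph{run} is a finite or infinite sequence of steps, and its
\emph{word} is its sequence of actions. We write $\gamma\lact{a}\gamma'$
if $\gamma'$ is obtained from $\gamma$ by delays of processes of
$\dom(a)$ followed by an action step on $a$. A concatenation of such
moves is a \emph{tight} run. Any run can be made tight without changing
its transitions or its dates: postpone every delay until the next action
of its process, and drop it if there is none.

A step reads and writes only the states and variables of the processes
it involves. So two consecutive steps that involve disjoint sets of
processes can be swapped. A \emph{rearrangement} of a run is obtained by
such swaps and by splitting delays. It has the same end points, and the
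same actions at the same dates.

\begin{lemma}[Commutation]\label{lem:commute}
  Let $\rho$ be a finite run from $(q,v)$ to $(q',v')$ with word $u$.
  \begin{enumerate}
  \item For every $u'\sim u$, some rearrangement of $\rho$ has word
    $u'$. Some rearrangement of $\rho$ has non-decreasing dates.
  \item Let $\theta\ge\max_p v(t_p)$. Then $\rho$ has a rearrangement
    $\rho_1\rho_2$ such that after $\rho_1$ every $t_p$ equals
    $\min(\theta,v'(t_p))$, and $\rho_2$ involves only processes with
    $v'(t_p)>\theta$. We call this \emph{cutting $\rho$ at $\theta$}.
  \end{enumerate}
\end{lemma}
\begin{proof}
  To swap consecutive independent actions $a$ and $b$, first move each
  delay between them: before $a$ if its process is in $\dom(b)$, and
  after $b$ otherwise. Consecutive actions with decreasing dates are
  independent, because reference clocks never decrease. So the dates
  can be sorted.

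  For the second item, split the delays that cross $\theta$. Call a
  step \emph{late} if after it the reference clocks of the processes it
  involves exceed $\theta$. Once a process takes part in a late step,
  all its further steps are late. Hence a late step followed by a step
  that is not late can be swapped with it. Move all late steps to the
  end.
\end{proof}

A run from $\gamma^\init$ is \emph{global} if its dates are
non-decreasing. Up to the placement of delays, these are the runs of the
standard semantics. The \emph{reachability problem} asks whether a global
run reaches a state of a given set $Q_f\subseteq Q$. By
Lemma~\ref{lem:commute}, the word ``global'' can be omitted here. For
the \emph{B\"uchi problem} we are given a set $F\subseteq\Sigma$ of
\emph{accepting} actions. A run is accepting if it has infinitely many
of them, and the question is whether $\Nn$ has a global accepting run.

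\begin{remark}
  Time divergence can be imposed beforehand, as in~\cite{TYB05}. Add a
  clock $z_p$ to each process. Give each $a\in F$ a copy that also tests
  $z_p\ge1$ and resets $z_p$ for all $p\in\dom(a)$, and take the copies
  as the accepting actions.
\end{remark}

\subsection{Comparing runs from different configurations}

For $\gamma=(q,v)$, let $\fl{\gamma}\in\mathbb{Z}^k$ be the vector of
the integer parts $\fl{v(t_p)}$. A \emph{warp} is an increasing
bijection $f:\mathbb{R}\to\mathbb{R}$ with $f(0)=0$ and
$f(\theta+1)=f(\theta)+1$. Warps form a group. They fix the integers and
preserve all comparisons $\theta-\theta'\bowtie c$ with
$c\in\mathbb{Z}$.

\begin{definition}[Type]\label{def:type}
  Configurations $\gamma=(q,v)$ and $\gamma'=(q,v')$ have the same
  \emph{type} if there are a warp $f$ and integers $d_1,\dots,d_k$ such
  that for every process $p$:
  \begin{itemize}
  \item $v'(t_p)=f(v(t_p))+d_p$, and
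  \item for every $x\in X_p$, either $v'(\wx)=f(v(\wx))+d_p$, or the
    value of $x$ exceeds $M$ in both valuations.
  \end{itemize}
  Necessarily $(d_p)_p=\fl{\gamma'}-\fl{\gamma}$. If this vector is
  constant, we say that $\gamma$ and $\gamma'$ are \emph{similar}.
\end{definition}

Both relations are equivalences, and configurations of the same type
satisfy the same guards. A type is determined by the following data:
the state; for each clock $x\in X_p$, either the fact that it exceeds
$M$ or the number $\fl{v(t_p)}-\fl{v(\wx)}\in\{0,\dots,M\}$; and the
relative order of $0$ and the fractional parts of the reference clocks
and of the offsets of clocks not exceeding $M$. Indeed, if these data
agree then a piecewise linear warp matches the fractional parts. So the
number of types is at most
\[
  R=|Q|\,(M+2)^{|X|}\,(\ell+1)^{\ell}.
\]
Note that $M\le R$, and that $\log R$ is polynomial in the size of
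$\Nn$.

A type ignores the integer distance between processes. This distance
does not matter to a group of processes that runs on its own.

\begin{lemma}[Copying]\label{lem:copy}
  Let $\gamma$ and $\gamma'$ have the same type, and suppose that
  $\fl{\gamma'}-\fl{\gamma}$ has a constant value $d$ on a set
  $I\subseteq\Proc$. Every finite run from $\gamma$ to $\gamma_1$ that
  involves only $I$ has a \emph{copy}: a run from $\gamma'$ with the
  same word, involving only $I$, that ends in a configuration
  $\gamma'_1$ of the type of $\gamma_1$ with
  $\fl{\gamma'_1}-\fl{\gamma_1}=\fl{\gamma'}-\fl{\gamma}$. The dates and
  the reference clocks of $I$ in the copy are the images of the
  original ones under $\theta\mapsto f(\theta)+d$, for a warp $f$.
\end{lemma}
\begin{proof}
  Take $f$ and $(d_p)_p$ from Definition~\ref{def:type}. Replace a delay
  of $p\in I$ up to time $\theta$ by a delay up to $f(\theta)+d$, and
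  fire the same transitions. Equal reference clocks of $I$ stay equal,
  and the same guards hold. A reset sets an offset to $\theta$ in one
  run and to $f(\theta)+d$ in the other. A clock that exceeds $M$ does
  so until it is reset. So the same $f$ and $(d_p)_p$ relate the two
  configurations after every step.
\end{proof}

The next lemma implies that $\Nn$ has an accepting run from
$\gamma^\init$ iff it has a global one. Local and global B\"uchi runs
were first compared in~\cite{HSW22}.

\begin{lemma}\label{lem:count}
  If a finite run from $\gamma^\init$ has more than $R$ accepting
  actions, then $\Nn$ has a global accepting run.
\end{lemma}
\begin{proof}
  Sort the dates, and before each action let every process delay up to
  the date of this action. Among the configurations that immediately
  follow accepting actions, two have the same type. Each of the two has
  all its reference clocks equal. So Lemma~\ref{lem:copy}, with
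  $I=\Proc$, copies the segment between them starting from its own end.
  The copy again ends in this type with equal reference clocks, so it
  can be repeated forever. Every copy contains an accepting action, and
  the dates remain non-decreasing.
\end{proof}

\section{Folded zone graphs}
\label{sec:folded}

Fix an integer $P\ge M$, the \emph{period}. We split a valuation into a
bounded part, for which we use zones, and a vector of integers, which we
abstract.

A \emph{phase} is a valuation $w$ with $0\le w(t_p)<P$ for all $p$. For
$n\in\mathbb{Z}^k$, let $w+Pn$ be obtained by adding $Pn_p$ to all the
variables of $p$, for every $p$. Every valuation can be written in a
unique way as $w+Pn$ with $w$ a phase. We call $n_p$ the \emph{epoch} of
process $p$.

The \emph{pattern} $[n]$ of an integer vector is the matrix of the
differences $n_p-n_{p'}$, where values above $2$ are replaced by $2$ and
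values below $-2$ by $-2$. Equivalently, it gives the order of the
entries of $n$, and says for each two consecutive distinct values
whether they differ by $1$ or by more. There are at most $(2k)^k$
patterns.

Write $w\equiv w'$ if the phases $w$ and $w'$ agree on all variables,
except for offsets that are smaller than $-M$ in both. The clocks with
such offsets exceed $M$. So equivalent phases satisfy the same guards,
and they stay equivalent under resets and under delays that keep the
reference clocks below $P$. Moreover, $(q,w+Pn)$ and $(q,w'+Pn)$ are
similar.

A \emph{zone} is a set of phases defined by strict or non-strict integer
bounds on variables and on differences of variables. It is stored as a
difference bound matrix (DBM). We need the classical extrapolation
$\mathrm{Extra}_K$ of a non-empty DBM over non-negative variables. In
the canonical form, it deletes the bounds greater than $K$ and replaces
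those smaller than $-K$ by ``$<-K$''. It is known~\cite{Bouyer04,BBLP06}
that $\mathrm{Extra}_K(Z)$ contains $Z$, and that each of its valuations
agrees with some valuation of $Z$, except on variables that exceed $K$
in both. We apply it with $K=P+M$ after the change of variables
$y\mapsto P-y$, and call the result $\ex(Z)$. Thus
\begin{equation}\label{eq:ex}
  Z\subseteq\ex(Z),\quad\text{and every } w\in\ex(Z)
  \text{ satisfies } w\equiv w_0 \text{ for some } w_0\in Z.
\end{equation}

\begin{definition}[Folded zone graph]\label{def:fzg}
  A node is a triple $s=(q,\pi,Z)$ of a state, a pattern and a non-empty
  zone. It \emph{represents} the configurations $(q,w+Pn)$ such that
  $[n]=\pi$ and $w\equiv w_0$ for some $w_0\in Z$. The initial node is
  $(q^\init,[\mathbf{0}],Z^\init)$, where $Z^\init$ is the set of phases
  whose offsets are all $0$.

  To form an $a$-successor of $s$, choose an $a$-transition from $q(p)$
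  for each $p\in\dom(a)$, and let $q'$ be the resulting state. Choose a
  vector $n$ with $[n]=\pi$, and an integer $e\ge\max_{p\in\dom(a)}n_p$.
  Put
  \[
    n'_p=\begin{cases}e&\text{if }p\in\dom(a),\\
      n_p&\text{otherwise,}\end{cases}
    \qquad\qquad
    \delta_p=\min(n'_p-n_p,\,2).
  \]
  Let $Z'$ be the set of phases obtained from some $w_0-P\delta$, with
  $w_0\in Z$, as follows: delay the processes of $\dom(a)$ up to a date
  $\theta\in[0,P)$, fire the chosen transitions, and then make delays
  that keep all reference clocks below $P$. If $Z'\ne\emptyset$, there is
  an edge $s\lact{a}(q',[n'],\ex(Z'))$.

  The graph $\fzg_P(\Nn)$ consists of the nodes reachable from the
  initial node.
\end{definition}

Here $e$ is the epoch in which $a$ takes place. Capping $\delta_p$ at
$2$ is harmless, because all clocks of a process exceed $M$ once it has
waited through a whole epoch.

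\begin{lemma}\label{lem:size}
  The graph $\fzg_P(\Nn)$ has at most
  $|Q|\,(2k)^k\,(8P+3)^{(\ell+1)^2}$ nodes. For each choice of
  transitions, a node has at most $5k$ successors, and they are
  computable in time polynomial in the size of $\Nn$ and in $\log P$.
\end{lemma}
\begin{proof}
  Each entry of an extrapolated DBM takes one of $4K+3\le 8P+3$ values,
  and $Z^\init=\ex(Z^\init)$. This gives the first bound.

  Both $[n']$ and $\delta$ depend only on the pattern of
  $(n,e)\in\mathbb{Z}^{k+1}$. The number $e$ equals an entry of $n$ (at
  most $k$ cases), or lies in a gap between entries and is adjacent or
  not to each end of the gap (at most $4(k-1)$ cases), or lies above all
  entries ($2$ cases). In each case $Z'$ is obtained from $Z$ by
  translations, removal of upper bounds on reference clocks,
  intersections and resets. These are standard polynomial-time
  operations on DBMs.
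\end{proof}

\begin{lemma}[Pre and post properties]\label{lem:prepost}
  Let $s=(q,\pi,Z)$ be a node.
  \begin{enumerate}
  \item If $s$ represents $\gamma$ and $\gamma\lact{a}\gamma'$, then
    there is an edge $s\lact{a}s'$ such that $s'$ represents $\gamma'$.
  \item Let $s\lact{a}s'$ be an edge, obtained with the vector $n'$, and
    let $w'$ belong to the zone of $s'$. Then there is a run with word
    $a$ from a configuration represented by $s$ to $(q',w''+Pn')$, for
    some $w''\equiv w'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $n,e,n',\delta$ as in Definition~\ref{def:fzg}, and phases
  $w\equiv w_0$. Compare the valuations
  \[
    v_1=w-P(n'-n)\qquad\text{and}\qquad v_2=w_0-P\delta .
  \]
  If $n'_p-n_p\le2$, they agree on the variables of $p$, except for
  offsets smaller than $-M$ in both. Otherwise $p\in\dom(a)$, and all
  variables of $p$ are smaller than $-P\le-M$ in both. Hence the
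  processes of $\dom(a)$ can be delayed to the same dates
  $\theta\in[0,P)$ in $v_1$ and in $v_2$, and this produces equivalent
  phases. The same transitions can then be fired, with equivalent
  results. Observe also that $v_1+Pn'=w+Pn$. Since $n'$ is constant on
  $\dom(a)$, adding or subtracting $Pn'$ maps runs with word $a$ to runs
  with word $a$.

  For the first item, write $\gamma=(q,w+Pn)$ with $w\equiv w_0\in Z$,
  and let $e$ be the epoch of the date of $a$. Then
  $\gamma'=(q',w'+Pn')$ for a phase $w'$. Subtracting $Pn'$ gives a move
  from $v_1$ to $w'$ with date in $[0,P)$. The corresponding move from
  $v_2$ ends in a phase of $Z'\subseteq\ex(Z')$ that is equivalent to
  $w'$.

  For the second item, by~\eqref{eq:ex} we have $w'\equiv w_1$ for some
  $w_1\in Z'$. This $w_1$ is obtained from $v_2=w_0-P\delta$ for some
  $w_0\in Z$. Take $w=w_0$. The same action and the same final delays
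  lead from $v_1$ to some $w''\equiv w_1$. Adding $Pn'$ gives a run from
  $(q,w_0+Pn)$ to $(q',w''+Pn')$.
\end{proof}

By the first item, the word of every run from $\gamma^\init$, finite or
infinite, labels a path of $\fzg_P(\Nn)$. The second item is weaker
than the usual post property. It accounts for one vector $n'$, whereas
$s'$ represents all the vectors with the same pattern. The next section
closes this gap.

\section{Why does folding reach no new states?}
\label{sec:exact}

We treat both problems at once by counting accepting actions. For
reachability, take $F=\emptyset$.

Let $\Tt$ be the set of pairs $(\tau,i)$ such that $i\le R$ and some
finite run from $\gamma^\init$ with exactly $i$ accepting actions ends in
a configuration of type $\tau$. It has at most $B=R(R+1)$ elements.

Let $I$ be a non-empty set of processes. A \emph{unit run of $I$} is a
finite run that involves only $I$, starts with all reference clocks of
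$I$ equal to some integer $j$, and ends with all of them equal to $j+1$.
Define a relation $U_I$ on $\Tt$: it relates $(\tau,i)$ to $(\tau',i')$
if some unit run of $I$ with exactly $i'-i$ accepting actions leads from
a configuration of type $\tau$ to one of type $\tau'$. Types describe
all processes, so $U_I$ also tracks how the fractional parts in $I$
compare with those of the processes that stand still.

\begin{definition}[Stable period]
  An integer $P\ge M$ is \emph{$F$-stable} for $\Nn$ if
  $U_I^{P}=U_I^{2P}$ for every non-empty $I\subseteq\Proc$. It is
  \emph{stable} if it is $\emptyset$-stable.
\end{definition}

If $P$ is $F$-stable, then $U_I^{mP}=U_I^P$ for all $m\ge1$. In
particular, the multiples of $P$ are $F$-stable.

\begin{lemma}\label{lem:stable}
  The number $P^*=B^2\cdot B!$ is $F$-stable for every $F$.
\end{lemma}
\begin{proof}
  Clearly $P^*\ge M$. Let $L=B!$, and let $U$ be a relation on at most
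  $B$ elements. It is enough to show that $U^m=U^{m+L}$ for all
  $m\ge B^2L$. A path of length $m$ contains a cycle of some length
  $\lambda\le B$. Taking it $L/\lambda$ more times gives a path of
  length $m+L$. Conversely, a path of length $m+L$ contains $BL$
  edge-disjoint blocks of $B$ consecutive edges, and each block contains
  a cycle. Some length $\lambda\le B$ occurs in at least $L$ blocks.
  Deleting $L/\lambda$ of these cycles leaves a path of length $m$.
\end{proof}

Call a configuration \emph{$i$-good} if it is similar to the last
configuration of a finite run from $\gamma^\init$ with exactly $i$
accepting actions. The key lemma says that this property depends on the
epochs only through their pattern.

\begin{lemma}[Changing the epochs]\label{lem:pump}
  Suppose that $\Nn$ has no global accepting run and that $P$ is
  $F$-stable. Let $w$ be a phase and let $[n]=[n']$. If $(q,w+Pn)$ is
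  $i$-good, then so is $(q,w+Pn')$.
\end{lemma}
\begin{proof}
  Adding a constant vector to $n$ gives a similar configuration. Up to
  this operation, $n'$ is obtained from $n$ by changing, one at a time,
  the gaps of size at least $2$ between consecutive values. So we may
  assume that for some non-empty proper subset $I$ of $\Proc$ and some
  $m,m'\ge1$,
  \[
    b=\max_{p\notin I}n_p,\qquad \min_{p\in I}n_p=b+1+m,\qquad
    n'=n+(m'-m)\mathbf{1}_I,
  \]
  where $\mathbf{1}_I$ is the characteristic vector of $I$.

  Let $\rho$ be a run from $\gamma^\init$, with $i$ accepting actions,
  to a configuration $\gamma$ similar to $(q,w+Pn)$. Let $d$ be the
  common value of the entries of $\fl{\gamma}-\fl{(q,w+Pn)}$, and put
  $j=P(b+1)+d$. In $\gamma$, the reference clocks outside $I$ are
  smaller than $j$, and those of $I$ are at least $j+mP$. Since
  reference clocks are non-negative along $\rho$, we have $j>0$.

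  Cut $\rho$ successively at $j,j+1,\dots,j+mP$, using
  Lemma~\ref{lem:commute}. This gives a run
  \[
    \rho_0\;\rho_1\cdots\rho_{mP}\;\rho_\infty
  \]
  in which $\rho_1,\dots,\rho_{mP}$ are unit runs of $I$ and
  $\rho_\infty$ involves only $I$. Let $\gamma_h$ be the configuration
  after $\rho_h$, let $\tau_h$ be its type, and let $i_h$ be the number
  of accepting actions up to that point. By Lemma~\ref{lem:count} we
  have $i_h\le R$, so $(\tau_h,i_h)\in\Tt$. Therefore $(\tau_0,i_0)$ is
  related to $(\tau_{mP},i_{mP})$ by $U_I^{mP}$. By stability,
  $U_I^{mP}=U_I^{m'P}$. So there is also a $U_I$-path of length $m'P$
  between these two pairs.

  Each edge of this path is witnessed by a unit run of $I$. We copy
  these runs one after another, starting from $\gamma_0$.
  Lemma~\ref{lem:copy} applies each time: the current configuration and
  the start of the witness have the same type, and in each of them the
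  reference clocks of $I$ are equal to one integer. Each copy is again a
  unit run of $I$. We arrive at a configuration $\gamma'$ of type
  $\tau_{mP}$, with $i_{mP}$ accepting actions in total. In $\gamma'$ the
  reference clocks of $I$ equal $j+m'P$, and the other processes have
  not moved since $\gamma_0$. Hence
  \[
    \fl{\gamma'}-\fl{\gamma_{mP}}=(m'-m)P\,\mathbf{1}_I .
  \]
  This vector is constant on $I$, so $\rho_\infty$ can be copied from
  $\gamma'$. The whole run has $i$ accepting actions. It ends in a
  configuration that has the type of $\gamma$ and integer parts
  $\fl{\gamma}+(m'-m)P\,\mathbf{1}_I$. This configuration is similar to
  $(q,w+Pn')$.
\end{proof}

\begin{theorem}[Soundness of folding]\label{thm:sound}
  If $P$ is stable, then the state of every node of $\fzg_P(\Nn)$ is
  reachable in $\Nn$. If $P$ is $F$-stable and $\fzg_P(\Nn)$ has a cycle
  with an accepting edge, then $\Nn$ has a global accepting run.
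\end{theorem}
\begin{proof}
  Suppose that $P$ is $F$-stable and that $\Nn$ has no global accepting
  run. We claim that if a path from the initial node to $s$ has exactly
  $i$ accepting edges, then every configuration represented by $s$ is
  $i$-good.

  We use induction on the path. The initial node represents the
  configurations $(q^\init,w+Pn)$ with $w\in Z^\init$ and $n$ constant.
  Each is similar to $(q^\init,w)$, which is reached by delays.

  Extend the path by an edge $s\lact{a}s'$, obtained with the vector
  $n'$. Let $i'=i+1$ if $a\in F$, and $i'=i$ otherwise. Take a
  configuration $(q',w+Pn'')$ represented by $s'$. Thus $[n'']=[n']$,
  and $w\equiv w'$ for some $w'$ in the zone of $s'$. By
  Lemma~\ref{lem:prepost}, a run with word $a$ leads from a
  configuration represented by $s$ to $(q',w''+Pn')$, where
  $w''\equiv w$. Its first configuration is $i$-good by induction. By
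  Lemma~\ref{lem:copy} with $I=\Proc$, its last configuration is
  $i'$-good. So is the similar configuration $(q',w+Pn')$. By
  Lemma~\ref{lem:pump}, so is $(q',w+Pn'')$. This proves the claim.

  Every node represents some configuration. So the claim for
  $F=\emptyset$ gives the first statement. For the second, a cycle with
  an accepting edge yields a path with more than $R$ accepting edges. If
  $\Nn$ had no global accepting run, the claim would give a run with
  more than $R$ accepting actions, contradicting Lemma~\ref{lem:count}.
\end{proof}

\section{Making partial-order reduction work for all networks}
\label{sec:por}

Soundness passes to every subgraph of $\fzg_P(\Nn)$. It remains to say
which edges can be left out.

\subsection{Reduced graphs}

Let $\gamma$ be a configuration whose state is not in $Q_f$. A set
$S\subseteq\Sigma$ is a \emph{source set} for $\gamma$ if the word $u$
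of every run from $\gamma$ to $Q_f$ satisfies $u\sim au'$ for some
$a\in S$ and some $u'$. The set $\Sigma$ always qualifies. So does every
source set of the untimed product of the processes, since runs project
to paths of this product. Timing information may be used to find smaller
sets. Our results do not depend on how they are computed.

\begin{definition}[Reduced graph]\label{def:reduced}
  A \emph{reduced graph} of $\fzg_P(\Nn)$ is a subgraph $G$ such that:
  \begin{description}
  \item[C0] the nodes of $G$ are divided into \emph{covered} and
    \emph{uncovered} ones;
  \item[C1] $G$ contains the initial node, which is uncovered;
  \item[C2] all nodes of $G$ can be reached in $G$ from the initial
    node;
  \item[C3] every uncovered node $s$ with state outside $Q_f$ has a set
    $\src(s)$ that is a source set for all configurations represented by
    $s$, and $G$ contains all edges from $s$ labelled in $\src(s)$;
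  \item[C4] every configuration represented by a covered node is also
    represented by an uncovered node.
  \end{description}
\end{definition}

The essential difference from local sync graphs is in C3, which
in~\cite{GHSW19} asks for all edges. To ensure C4 it suffices to cover
$(q,\pi,Z)$ by a node $(q,\pi,Z')$ with $Z\subseteq Z'$.

For the B\"uchi problem we use no covering, and we add the usual
condition on cycles that prevents an action from being postponed
forever.

\begin{definition}[B\"uchi-reduced graph]
  A \emph{B\"uchi-reduced graph} of $\fzg_P(\Nn)$ is a subgraph $G$ that
  contains the initial node and satisfies C2. Every node $s$ has a set
  $\src(s)$, and $G$ contains all edges from $s$ labelled in $\src(s)$.
  Moreover:
  \begin{description}
  \item[B1] for every $\gamma$ represented by $s$ and every accepting
    run from $\gamma$, with word $u$, there is $a\in\src(s)$ such that
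    either (i)~$u=u_1au_2$ and $a$ is independent of all actions of
    $u_1$, or (ii)~$a$ is independent of all actions of $u$ and
    $\gamma\lact{a}\gamma'$ for some $\gamma'$;
  \item[B2] every cycle of $G$ contains a \emph{safe} node, that is, a
    node at which B1 can always be met by~(i) with no accepting action
    in $u_1$.
  \end{description}
\end{definition}

For example, a node with $\src(s)=\Sigma$ is safe. We can now state the
main result.

\begin{theorem}[Soundness and completeness of reduced graphs]
  \label{thm:main}
  Let $\Nn$ be any network of timed automata, and let $P\ge M$. All
  reduced and B\"uchi-reduced graphs of $\fzg_P(\Nn)$ are finite, and
  the following hold.
  \begin{enumerate}
  \item If $Q_f$ is reachable in $\Nn$, then every reduced graph has a
    node with state in $Q_f$. If $P$ is stable, the presence of such a
    node in a reduced graph implies that $Q_f$ is reachable.
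  \item If $\Nn$ has a global accepting run, then every B\"uchi-reduced
    graph has a cycle with an accepting edge. If $P$ is $F$-stable, the
    presence of such a cycle in a B\"uchi-reduced graph implies that
    $\Nn$ has a global accepting run.
  \end{enumerate}
  In particular, for $P=P^*$ both kinds of graphs are sound and
  complete.
\end{theorem}
\begin{proof}
  Finiteness is Lemma~\ref{lem:size}, soundness is
  Theorem~\ref{thm:sound}, and the last sentence follows from
  Lemma~\ref{lem:stable}. We prove completeness.

  Let $G$ be a reduced graph. We show by induction on $|u|$ that if an
  uncovered node $s$ represents $\gamma$, and a run with word $u$ leads
  from $\gamma$ to $Q_f$, then $G$ has a node with state in $Q_f$. If
  the state of $\gamma$ is in $Q_f$, then $s$ is such a node. Otherwise
  C3 gives $u\sim au'$ with $a\in\src(s)$. Rearranging the run and
  making it tight, we get $\gamma\lact{a}\gamma'$ and a run with word
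  $u'$ from $\gamma'$ to $Q_f$. By Lemma~\ref{lem:prepost} and C3, some
  node of $G$ represents $\gamma'$. By C4, some uncovered node does, and
  the induction hypothesis applies. The first item follows, since the
  initial node represents $\gamma^\init$.

  Now let $G$ be B\"uchi-reduced, and let $\rho_0$ be an accepting run
  from $\gamma_0=\gamma^\init$. We build an infinite path
  $s_0\lact{a_0}s_1\lact{a_1}\cdots$ of $G$ from the initial node,
  together with configurations $\gamma_h$ represented by $s_h$ and
  accepting runs $\rho_h$ from $\gamma_h$. Choose $a_h$ by B1, in the
  way described in B2 if $s_h$ is safe. In case~(i), rearrange a finite
  prefix of $\rho_h$ to bring $a_h$ to the front, and make the run
  tight. This gives $\gamma_h\lact{a_h}\gamma_{h+1}$ and an accepting
  run $\rho_{h+1}$ with word $u_1u_2$. In case~(ii), take any move
  $\gamma_h\lact{a_h}\gamma_{h+1}$. The tight version of $\rho_h$
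  involves no process of $\dom(a_h)$, so it can be executed from
  $\gamma_{h+1}$, and we take it as $\rho_{h+1}$. In both cases
  Lemma~\ref{lem:prepost} provides $s_{h+1}$.

  Let $\mu_h$ be the number of actions of $\rho_h$ before the first
  accepting one. If $a_h\notin F$ then $\mu_{h+1}\le\mu_h$, and the
  inequality is strict when $s_h$ is safe. As $G$ is finite, B2 implies
  that the path visits safe nodes infinitely often. Hence infinitely
  many $a_h$ are accepting. So some accepting edge is taken twice, and
  it lies on a cycle.
\end{proof}

\subsection{Searching for the period}

The number $P^*$ is doubly exponential in the size of $\Nn$. But by
Theorem~\ref{thm:main}, a negative answer obtained with any $P\ge M$ is
correct, for either problem. For reachability, positive answers can be
confirmed without knowing that $P$ is stable.

Let $\fzg^0_P(\Nn)$ be the graph obtained from
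Definition~\ref{def:fzg} by allowing only the choices with
$\delta=\mathbf{0}$. All its nodes have pattern $[\mathbf{0}]$: no
process ever leaves the first epoch. Its reduced graphs are defined as
in Definition~\ref{def:reduced}.

\begin{lemma}\label{lem:first}
  Let $P\ge M$, and let $G$ be a reduced graph of $\fzg^0_P(\Nn)$. The
  states of all nodes of $G$ are reachable. If a run from $\gamma^\init$
  reaches $Q_f$ with all dates smaller than $P$, then $G$ has a node
  with state in $Q_f$. If $P\ge R$ and $Q_f$ is reachable, then there is
  such a run.
\end{lemma}
\begin{proof}
  For the first statement, repeat the proof of Theorem~\ref{thm:sound}
  with $F=\emptyset$. The vectors $n'$ and $n''$ are now constant, so
  $(q',w+Pn')$ and $(q',w+Pn'')$ are similar and Lemma~\ref{lem:pump} is
  not needed. For the second, repeat the induction in the proof of
  Theorem~\ref{thm:main}. Rearrangements preserve dates, so all epochs
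  stay $0$ and only edges with $\delta=\mathbf{0}$ are used.

  For the third, take $F=\emptyset$ and a run to $Q_f$. Extend it by
  delays so that all reference clocks end at the same positive integer,
  and cut it into unit runs of $\Proc$. This gives a $U_\Proc$-path from
  the type of $\gamma^\init$ to a type with state in $Q_f$. A shortest
  such path has fewer than $R$ edges. Copying its witnesses one after
  another from $\gamma^\init$ gives a run to $Q_f$ with all dates smaller
  than $R$.
\end{proof}

Taking $P=R$ in this lemma already decides reachability, by bounding
time. But this unrolls the loops of Figure~\ref{fig:example} up to a
horizon that is exponential in the size of the network. We use it only
as a stopping rule. The algorithm performs the following round for
$P=M\cdot h!$, with $h=1,2,\dots$
\begin{enumerate}
\item Build a reduced graph of $\fzg_P(\Nn)$. If it has no state of
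  $Q_f$, answer \emph{unreachable}.
\item Build a reduced graph of $\fzg^0_P(\Nn)$. If it has a state of
  $Q_f$, answer \emph{reachable}.
\item If $P\ge R$, answer \emph{unreachable}.
\end{enumerate}

\begin{theorem}\label{thm:algo}
  For every network and every choice of source sets, the algorithm stops
  with the correct answer. Apart from the computation of source sets, it
  takes time $2^{\mathrm{poly}(|\Nn|)}$. If $Q_f$ is unreachable, it
  does not go beyond the first stable $P$ that it tries. If $Q_f$ is
  reachable, it does not go beyond the first $P$ that exceeds all dates
  of some run to $Q_f$.
\end{theorem}
\begin{proof}
  Correctness and the two stopping claims follow from
  Theorem~\ref{thm:main} and Lemma~\ref{lem:first}. A round $h>1$ is
  started only if $M\cdot(h-1)!<R$. Then $h\le R$ and $P\le R^2$. So
  $\log P$ stays polynomial in the size of $\Nn$, and
  Lemma~\ref{lem:size} gives the time bound.
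\end{proof}

\section{Examples and lower bounds}
\label{sec:examples}

We first show that the gain over local sync graphs can be exponential,
on networks that do not have bounded spread.

For $m\ge2$ and $\varepsilon\in\{0,1\}$, the network
$\Nn_m^\varepsilon$ has processes $1,\dots,m$. Process $j$ has one clock
$x_j$ and two \emph{loop states}, and it starts in the first of them.
From either loop state, its local actions $a_j$ and $b_j$ test $x_j=2$,
reset $x_j$, and lead to the first and the second loop state
respectively. There is also an action $c_j$ with domain $\{1,\dots,j\}$.
From either loop state, process $j$ can do $c_j$, testing $x_j=1$ (or
$x_m=\varepsilon$ when $j=m$) and resetting $x_j$. After that it can only
do $c_{j+1},\dots,c_m$, in this order, each with guard $x_j=0$. The
target is the state reached after $c_m$.

All the $c_j$ must have the same date. This date is odd because of
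$c_1$, and has the parity of $\varepsilon$ because of $c_m$. So the
target is reachable iff $\varepsilon=1$.

\begin{proposition}\label{prop:family}
  The network $\Nn_m^\varepsilon$ does not have bounded spread, and each
  of its local sync graphs has at least $2^m$ nodes. With source sets
  that depend only on the state, the algorithm of
  Theorem~\ref{thm:algo} stops in its first round and builds $O(m)$
  nodes.
\end{proposition}
\begin{proof}
  In every run with word $a_1^ha_2$ we have $t_1-t_2\ge2h-2$ when $a_2$
  is fired. So the spread is unbounded. All $2^m$ combinations of loop
  states are reachable, and by the main theorem of~\cite{GHSW19} a local
  sync graph has a node for each of them.

  Say that a state is at \emph{stage $j$} if $c_1,\dots,c_{j-1}$ have
  been done and $c_j$ has not. At stage $j$, the set $\{a_j,b_j,c_j\}$
  is a source set. Indeed, on a run to the target the first action of
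  process $j$ is one of these three, and no earlier action involves a
  process $i\le j$.

  The first round has $P=2$. Let $Z_j$ be the zone given by $\wx_i=1$
  for $i<j$, $\wx_i=0$ for $i\ge j$, and $\wx_i\le t_i<2$ for all $i$.
  We have $Z_1=Z^\init$ and $\ex(Z_j)=Z_j$. From $Z_j$, the guards of
  $a_j$ and $b_j$ force $\delta_j=1$ and $\theta=0$, and the resulting
  zone is $Z_j$ again. The guards of $c_j$ force $\delta=\mathbf{0}$ and
  $\theta=1$, and the resulting zone is $Z_{j+1}$. The exception is
  $j=m$ with $\varepsilon=0$, where they cannot be met. So with these
  source sets, all nodes at stage $j$ have zone $Z_j$ and one of two
  states. In their patterns the processes $i<j$ share an epoch, and so
  do the processes $i>j$. This leaves at most $5^3$ patterns. Hence each
  of the two graphs has at most $250m+1$ nodes. For $\varepsilon=0$ the
  algorithm stops at step~1. For $\varepsilon=1$ it stops at step~2, as
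  $c_1\cdots c_m$ can be executed at date $1$.
\end{proof}

Bounding the spread by a periodic action shared by all processes would
lose this gain. Equivalent runs of the modified network are in the same
state at each occurrence of the shared action. For $\varepsilon=1$, all
$2^m$ combinations of loop states occur in this way on runs to the
target. So a graph that keeps one run from each equivalence class of
runs to the target has at least $2^m$ nodes.

Folded nodes represent non-convex sets, and $P^*$ is very large. We now
show that both features are forced. An \emph{abstraction} is a map
$\alpha$ on sets of valuations with $W\subseteq\alpha(W)$. It defines a
graph with initial node $(q^\init,\alpha(\{\mathbf{0}\}))$. There is an
edge $(q,W)\lact{a}(q',\alpha(W'))$ when the set $W'$ of valuations
reached in state $q'$ from $\{q\}\times W$ by runs with word $a$ is
non-empty. This graph keeps all runs. We call $\alpha$ \emph{sound} for
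a network if all states reachable in this graph are reachable in the
network.

\begin{proposition}\label{prop:lower}
  Consider the networks $\Ll(\lambda,r,r')$ of
  Figure~\ref{fig:example}.
  \begin{enumerate}
  \item No abstraction with finitely many values, all of them convex, is
    sound for $\Ll(2,0,1)$.
  \item A monotone abstraction that is sound for all
    $\Ll(\lambda,r,r')$ with $\lambda\le M$ has at least
    $\lcm(1,\dots,M)$ values.
  \item If $P\ge M$, and for all these networks $\fzg_P$ contains only
    reachable states, then $P$ is a multiple of $\lcm(1,\dots,M)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For $g\in\mathbb{N}$, let $v_g$ be the valuation with $\wx=t_1=g$ and
  $\wy=t_2=0$. Let $q$ be the state reached by $a'$. If
  $g\equiv r\pmod\lambda$, then $(q,v_g)$ is reached by a run with word
  $a^{\fl{g/\lambda}}a'$. If $g\equiv r'\pmod\lambda$, then
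  $b^{\fl{g/\lambda}}c$ can be executed from $(q,v_g)$.

  For the first item, the node reached by $a^ha'$ contains $v_{2h}$. Two
  of these nodes coincide, say for $h<h'$. By convexity that node
  contains $v_{2h+1}$, so the graph has a path with $c$.

  For the second, suppose that $\alpha(\{v_g\})=\alpha(\{v_{g'}\})$ with
  $0\le g<g'<\lcm(1,\dots,M)$. Some $\lambda\le M$ does not divide
  $g'-g$. Let $r\ne r'$ be the residues of $g$ and $g'$ modulo
  $\lambda$. In the graph of $\Ll(\lambda,r,r')$, the set reached by
  $a^{\fl{g/\lambda}}a'$ is $\alpha(W)$ for some $W$ containing $v_g$.
  By monotonicity it includes $\alpha(\{v_g\})$, so it contains
  $v_{g'}$. Again the graph has a path with $c$, which contradicts
  soundness.

  For the third, suppose that some $\lambda\le M$ does not divide $P$.
  Take $r=0$, $r'=P\bmod\lambda$, and a multiple $g\ge2P$ of $\lambda$.
  Some node of $\fzg_P$ represents $(q,v_g)$. It also represents
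  $(q,v_{g+P})$, which has the same phase and the same pattern. By
  Lemma~\ref{lem:prepost}, the graph has a path with $c$.
\end{proof}

Since $\lcm(1,\dots,M)\ge2^M$ for $M\ge7$~\cite{Nair82}, and these
networks have size $O(\log M)$, the last two bounds are doubly
exponential. They concern abstractions and periods chosen from the size
of the network. For a particular network a small period may suffice, as
in Proposition~\ref{prop:family}.

\section{Conclusions}

Every network of timed automata has a finite abstraction of its
local-time semantics that keeps all runs and is exact for reachability
and for B\"uchi emptiness. Partial-order reduction can therefore be used
with local time without any bound on the spread. The abstraction
preserves less than a simulation does: a path may be infeasible, although
for a stable period the state it leads to is reachable.

Some limitations remain. We have not implemented the construction, and we
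do not claim that folded graphs are always smaller than local sync
graphs. A process that can wait for an unbounded time may produce many
patterns, so a symbolic representation of sets of patterns would be
useful. For the B\"uchi problem, our only general guarantee for a
positive answer is an $F$-stable period, which may be doubly exponential.
Proposition~\ref{prop:lower} does not exclude periods that vary from node
to node, and it would be interesting to know whether they can be read off
the cycles met during the exploration.

\begin{thebibliography}{99}

\bibitem{AAJS14}
P.~A. Abdulla, S.~Aronis, B.~Jonsson, and K.~Sagonas.
Optimal dynamic partial order reduction.
In \emph{POPL}, 2014.

\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BBLP06}
G.~Behrmann, P.~Bouyer, K.~G. Larsen, and R.~Pel\'anek.
Lower and upper bounds in zone-based abstractions of timed automata.
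\emph{Int. J. Software Tools for Technology Transfer}, 8(3):204--215,
2006.

\bibitem{BJLY98}
J.~Bengtsson, B.~Jonsson, J.~Lilius, and W.~Yi.
Partial order reductions for timed systems.
In \emph{CONCUR}, 1998.

\bibitem{BL12}
M.~Boja\'nczyk and S.~Lasota.
A machine-independent characterization of timed languages.
In \emph{ICALP}, 2012.

\bibitem{Bouyer04}
P.~Bouyer.
Forward analysis of updatable timed automata.
\emph{Formal Methods in System Design}, 24(3):281--320, 2004.

\bibitem{survey}
P.~Bouyer, P.~Gastin, F.~Herbreteau, O.~Sankur, and B.~Srivathsan.
Zone-based verification of timed automata: extrapolations, simulations
and what next?
In \emph{FORMATS}, 2022. arXiv:2207.07479.

\bibitem{CS12}
K.~Claessen and N.~S\"orensson.
A liveness checking algorithm that counts.
In \emph{FMCAD}, 2012.

\bibitem{CJ99}
H.~Comon and Y.~Jurski.
Timed automata and the theory of real numbers.
In \emph{CONCUR}, 1999.

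\bibitem{Dima02}
C.~Dima.
Computing reachability relations in timed automata.
In \emph{LICS}, 2002.

\bibitem{GHSW19}
R.~Govind, F.~Herbreteau, B.~Srivathsan, and I.~Walukiewicz.
Revisiting local time semantics for networks of timed automata.
In \emph{CONCUR}, LIPIcs 140, article 16, 2019. arXiv:1907.02296.

\bibitem{GHSW22}
R.~Govind, F.~Herbreteau, B.~Srivathsan, and I.~Walukiewicz.
Abstractions for the local-time semantics of timed automata: a
foundation for partial-order methods.
In \emph{LICS}, 2022.

\bibitem{HSW22}
F.~Herbreteau, B.~Srivathsan, and I.~Walukiewicz.
Checking timed B\"uchi automata emptiness using the local-time
semantics.
In \emph{CONCUR}, LIPIcs 243, article 12, 2022.

\bibitem{LNZ05}
D.~Lugiez, P.~Niebert, and S.~Zennou.
A partial order semantics approach to the clock explosion problem of
timed automata.
\emph{Theoretical Computer Science}, 345(1):27--59, 2005.

\bibitem{Minea99}
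M.~Minea.
Partial order reduction for model checking of timed automata.
In \emph{CONCUR}, 1999.

\bibitem{Nair82}
M.~Nair.
On Chebyshev-type inequalities for primes.
\emph{American Mathematical Monthly}, 89(2):126--129, 1982.

\bibitem{Peled93}
D.~Peled.
All from one, one for all: on model checking using representatives.
In \emph{CAV}, 1993.

\bibitem{PXZ02}
A.~Pnueli, J.~Xu, and L.~Zuck.
Liveness with $(0,1,\infty)$-counter abstraction.
In \emph{CAV}, 2002.

\bibitem{QSW17}
K.~Quaas, M.~Shirmohammadi, and J.~Worrell.
Revisiting reachability in timed automata.
In \emph{LICS}, 2017. arXiv:1702.03450.

\bibitem{Ros19}
A.~Rosenmann.
The timestamp of timed automata.
In \emph{FORMATS}, 2019. arXiv:1412.5669.

\bibitem{TYB05}
S.~Tripakis, S.~Yovine, and A.~Bouajjani.
Checking timed B\"uchi automata emptiness efficiently.
\emph{Formal Methods in System Design}, 26(3):267--292, 2005.

\bibitem{Valmari90}
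A.~Valmari.
A stubborn attack on state explosion.
In \emph{CAV}, 1990.

\end{thebibliography}

\end{document}
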